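\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title[Classification of simple Leavitt path algebras]{Classification of simple Leavitt path algebras of countably infinite graphs}
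\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to Morita equivalence and up to isomorphism, the simple Leavitt path algebras of all countable graphs in which infinitely many edges lie on cycles. The field and the number of vertices are arbitrary. The invariant is the $K$-theory of the graph $C^*$-algebra, and the isomorphisms are defined over $\Z$. This removes the unitality hypothesis from a theorem of Ruiz and Tomforde and proves their conjecture on classification up to isomorphism. Every other purely infinite simple Leavitt path algebra of a countable graph is Morita equivalent to that of a finite graph. For these our result is conditional: we prove that the sign of the determinant is a Morita invariant unless the Cartan determinant conjecture for finite-dimensional algebras is false.
\end{abstract}

\maketitle

\section{Introduction}

By the Kirchberg--Phillips theorem, purely infinite simple graph $C^*$-algebras are determined by their $K$-theory. The proof is analytic, and the corresponding problem for Leavitt path algebras has instead been approached through moves on graphs. For finite graphs, Abrams, Louly, Pardo, and Smith \cite{ALPS} used Franks' theorem on flow equivalence \cite{Fra} to show that $K_0$ and the sign of $\det(I-A_E)$ determine the Morita equivalence class. Whether the sign can be omitted is the algebraic Kirchberg--Phillips question; see \cite{CH} for a survey.

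Building on work of S\o rensen \cite{Sor}, Ruiz and Tomforde \cite[Theorem~7.4]{RT} treated simple graphs with finitely many vertices and infinitely many edges. There no sign appears, and $K_0$ together with the number of singular vertices is a complete Morita invariant. They obtained a classification up to isomorphism when every automorphism of $K_0$ fixes the class of the unit, and conjectured that this assumption is superfluous \cite[Remark~10.5]{RT}. They also asked how to classify the algebras of graphs with infinitely many vertices \cite[Remark~11.5]{RT}.

The later work closest to these questions keeps the vertex set finite. Gabe, Ruiz, Tomforde, and Whalen \cite{GRTW} expressed the invariant by algebraic $K$-groups over further fields. Eilers, Restorff, Ruiz, and S\o rensen \cite{ERRS} and Arklint, Eilers, and Ruiz \cite{AER} classified unital graph $C^*$-algebras by moves, but their lists include the Cuntz splice, whose effect on Leavitt path algebras is unknown in general. Eilers and Ruiz \cite{ER} studied diagonal-preserving isomorphisms in the presence of infinite emitters, where a basic difficulty is to realize the automorphism $-1$ of $K_0=\Z$.

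We say that a simple graph is of \emph{infinite type} if infinitely many of its edges lie on cycles. We prove in Theorems~\ref{morita-thm} and~\ref{iso-thm} that for graphs $E$ and $F$ of infinite type and any field $K$, the algebras $L_K(E)$ and $L_K(F)$ are Morita equivalent, or isomorphic, exactly when $C^*(E)$ and $C^*(F)$ are. This settles both problems from \cite{RT} for such graphs. The $K$-groups need not be finitely generated. Our isomorphisms are $*$-isomorphisms over $\Z$, so the graph groupoids are classified as well.

The method is to perform infinitely many row operations at once. The individual operations are those of Franks and S\o rensen, and we justify them by viewing a Leavitt path algebra as a universal algebra, as in \cite{AMP}. The new point is that a graph of infinite type can absorb infinitely many additional vertices. Whitehead's lemma and an Eilenberg swindle then remove every determinant obstruction.

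A simple graph that is not of infinite type either has no cycles, in which case Elliott's theorem \cite{Ell} applies, or gives an algebra Morita equivalent to that of a finite graph. Thus the sign of the determinant is the only thing missing from a classification of \emph{all} simple Leavitt path algebras of countable graphs up to Morita equivalence. We do not settle this last question unconditionally. We prove in Theorem~\ref{sign-thm} that a Morita equivalence which changes the sign produces a finite-dimensional algebra of finite global dimension with Cartan determinant $-1$. The Cartan determinant conjecture asserts that there is no such algebra. It is known in global dimension two \cite{Zac} and in other special cases, and is open in general \cite{LSZ}. The closest earlier results assume that the equivalence preserves extra structure, namely the involution over $\Z$ \cite{JS} or the grading \cite{BD}. We assume nothing of this kind.

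Section~\ref{prelim-sec} fixes notation, and Section~\ref{moves-sec} introduces our moves. Section~\ref{class-sec} contains the classification. Section~\ref{sign-sec} deals with finite graphs, and Section~\ref{ex-sec} gives examples.

\smallskip

\noindent\textsc{Terminology:} All graphs are countable, a \emph{cycle} is a closed path of positive length, and $0\in\N$. We write $\N[X]$ and $\Z[X]$ for the free abelian monoid and the free abelian group on a set $X$.

\section{Preliminaries} \label{prelim-sec}

For a graph $E$, the $*$-ring $L_\Z(E)$ is generated by orthogonal projections $v\in E^0$ and elements $e\in E^1$ subject to $s(e)e=e=er(e)$, $e^*f=\delta_{e,f}r(e)$, and $v=\sum_{s(e)=v}ee^*$ for each regular vertex $v$. It is torsion-free, and $L_K(E)=K\otimes L_\Z(E)$. The graph is \emph{simple} if $L_K(E)$ is simple, a condition that does not depend on the field \cite[\S4]{RT}. We write $K_0(E)$ and $K_1(E)$ for the cokernel and kernel of
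\[
\Z[E^0_{\mathrm{reg}}]\to\Z[E^0],\qquad v\mapsto v-\sum_{s(e)=v}r(e).
\]
Then $K_i(E)\cong K_i^{\mathrm{top}}(C^*(E))$ and $K_0(E)\cong K_0^{\mathrm{alg}}(L_K(E))$, compatibly with the classes of vertices \cite[Proposition~5.1]{RT}.

If $E$ is simple and has a cycle, then $E$ has no sinks. The vertices lying on cycles form a hereditary, strongly connected set that contains every infinite emitter. We call the subgraph on this set the \emph{core} of $E$.

\begin{definition}
A simple graph with a cycle is of \emph{finite type} if its core has finitely many edges, and of \emph{infinite type} otherwise.
\end{definition}

In particular, a simple graph with an infinite emitter is of infinite type.

\begin{definition}
Elements of $\N[X]$ are called \emph{words}. A \emph{presentation} on a countable set $X$ is a map $p:X\to\N[X]\setminus\{0\}$. We identify it with the row-finite graph on $X$ in which $\sum_{s(e)=x}r(e)=p(x)$, and write $L(p)$ for its Leavitt path algebra over $\Z$. Define $\partial_p:\Z[X]\to\Z[X]$ by $\partial_px=x-p(x)$.

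For $T\subseteq X$, let $\sim_T$ be the congruence on $\N[X]$ generated by $t\sim_Tp(t)$ for $t\in T$. Write $a\le_Tb$ if $a+c\sim_Tb$ for some word $c$.
\end{definition}

For words $a=x_1+\dots+x_m$ and $b=y_1+\dots+y_n$, an \emph{$(a,b)$-unitary} is an $m\times n$ matrix $U$ with $U_{ij}=x_iU_{ij}y_j$, $UU^*=\diag(x_i)$, and $U^*U=\diag(y_j)$. The defining relations say that $L(p)$ is the universal $*$-ring generated by the orthogonal projections $X$ and an $(x,p(x))$-unitary $U_x$ for each $x\in X$. If $a\sim_Tb$, then direct sums, products, and adjoints of the $U_t$ with $t\in T$ and of permutation matrices give an $(a,b)$-unitary.

Given a finite or infinite sequence $\mathbf a=(a_1,a_2,\dots)$ of nonzero words, list all their letters as $x_1,x_2,\dots$. Let $M_p(\mathbf a)$ be the $*$-ring of finitely supported matrices with $(i,j)$ entry in $x_iL(p)x_j$. Its isomorphism class does not change if we regroup the letters, or if we replace each $a_i$ by a $\sim_X$-equivalent word.

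\begin{lemma} \label{reduce-lem}
Let $E$ be of infinite type. There are a strongly connected presentation $p$ on an infinite set $X$ and nonzero words $(a_v)_{v\in E^0}$ such that $L_\Z(E)\cong M_p((a_v))$ as $*$-rings, $K_1(E)\cong\ker\partial_p$, and $K_0(E)\cong\coker\partial_p$ with $[v]\mapsto[a_v]$.
\end{lemma}

\begin{proof}
Let $\widetilde E$ be a desingularization of $E$ \cite{DT,AA}. It is row-finite and simple, and its core $(X,p)$ has infinitely many vertices. The usual map identifies $L_\Z(E)$ with $\sum_{v,w\in E^0}vL_\Z(\widetilde E)w$. Indeed, the formulas showing surjectivity have integer coefficients, and injectivity follows from injectivity over $\mathbb Q$. Since $X$ is hereditary, $L(p)$ is the corner of $L_\Z(\widetilde E)$ determined by $X$. The saturation of $X$ is $\widetilde E^0$, so each $v\in E^0$ is equivalent in $\widetilde E$ to a nonzero word $a_v\in\N[X]$. This gives the isomorphism. The corners involved are full, both here and in $C^*(\widetilde E)$, which gives the statements on $K$-theory.
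\end{proof}

\begin{lemma} \label{linear-lem}
Let $E$ and $F$ be simple graphs with $L_K(E)$ and $L_K(F)$ Morita equivalent as rings. For any vertices $v$ and $w$, the corners $vL_K(E)v$ and $wL_K(F)w$ are Morita equivalent as $K$-algebras.
\end{lemma}

\begin{proof}
The corners are full, so they are Morita equivalent as rings. They remain simple under every extension of $K$, so both have center $K$. The equivalence is therefore semilinear for some automorphism of $K$. This automorphism acts on $wL_K(F)w$ through the coefficients, and twisting by it makes the equivalence linear.
\end{proof}

\begin{proposition} \label{type-prop}
If $E$ is of infinite type, $F$ is any graph, and $L_K(E)$ is Morita equivalent to $L_K(F)$, then $F$ is of infinite type.
\end{proposition}

\begin{proof}
The algebra $L_K(F)$ is purely infinite simple, so $F$ is simple and has a cycle. Suppose its core is finite, and let $v$ be a vertex in the core of $E$. Finite generation of a unital $K$-algebra passes to matrix rings and full corners, so $vL_K(E)v$ is finitely generated by Lemma~\ref{linear-lem}. Choose an edge $e$ in the core of $E$ that appears in none of the generators. Grade $L_K(E)$ by giving $e$ degree $1$ and all other edges degree $0$. The generators have degree $0$, but a cycle at $v$ through $e$ has positive degree. This is a contradiction.
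\end{proof}

\section{Moves on infinite graphs} \label{moves-sec}

\begin{definition}[Substitution]
Let $p$ and $q$ be presentations on $X$. We say $q$ is obtained from $p$ by \emph{substitution} if there are sets $T_0\subseteq T_1\subseteq\cdots$ with union $X$ such that $q=p$ on $T_0$, and $q(x)\sim_{T_n}p(x)$ for $x\in T_{n+1}\setminus T_n$. Here the congruences are those of $p$.
\end{definition}

\begin{definition}[Extension]
A presentation $q$ on $V\supseteq X$ is an \emph{extension} of a presentation $p$ on $X$ if $q=p$ on $X$ and $q(v)\in\N[X]$ for all $v\in V$.
\end{definition}

We write $p\rightsquigarrow q$ if $q$ is obtained from $p$ by finitely many substitutions and extensions. A single move may change infinitely many words.

\begin{proposition} \label{moves-prop}
Suppose $p\rightsquigarrow q$, where $p$ is a presentation on $X$. There is a $*$-isomorphism $L(p)\cong\sum_{x,y\in X}xL(q)y$ fixing $X$. Moreover, $\ker\partial_p\cong\ker\partial_q$, and the inclusion of vertex sets induces $\coker\partial_p\cong\coker\partial_q$.
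\end{proposition}

\begin{proof}
For an extension, $X$ is hereditary and $\partial_q$ induces the identity on $\Z[V]/\Z[X]$. All the claims follow.

For a substitution, let $L_n(p)$ be the universal $*$-ring generated by the orthogonal projections $X$ and the unitaries $U_t$ with $t\in T_n$. Define $L_n(q)$ likewise, with unitaries $U'_t$. Then $L_0(q)=L_0(p)$. Suppose $\phi_n:L_n(q)\to L_n(p)$ is a $*$-isomorphism fixing $X$. For $x\in T_{n+1}\setminus T_n$ choose a $(p(x),q(x))$-unitary $W_x$ over $L_n(p)$. Then $U'_x\mapsto U_xW_x$ extends $\phi_n$ to a $*$-homomorphism $\phi_{n+1}$, whose inverse is given by $U_x\mapsto U'_x\phi_n^{-1}(W_x)^*$. Taking direct limits gives $L(q)\cong L(p)$.

Finally, $\partial_qx-\partial_px\in\partial_p\Z[T_n]$ for $x\in T_{n+1}\setminus T_n$. Thus $\partial_q=\partial_pg$ for a unitriangular automorphism $g$ of $\Z[X]$.
\end{proof}

To subtract relations as well as add them, we need words that are large enough.

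\begin{definition}
A set $T\subseteq X$ is \emph{absorbing}, with base $o\in X$, if $2o\le_To$ and $x\le_To$ for all $x\in X$. A word $a$ is then \emph{$T$-large} if $o\le_Ta$.
\end{definition}

If there is a path from $x$ to $y$, then $y\le_Xx$. Hence if $p$ is strongly connected and some vertex emits two edges, then $X$ is absorbing with any base, and all nonzero words are $X$-large. This applies to every strongly connected presentation on an infinite set. The next lemma is Cuntz's argument for properly infinite projections \cite{Cun}.

\begin{lemma} \label{large-lem}
Let $T$ be absorbing.
\begin{itemize}
\item[(a)] If $a$ is $T$-large and $b$ is any word, then $a\sim_Tb+c$ for some $T$-large $c$.
\item[(b)] Each coset of $\partial_p\Z[T]$ in $\Z[X]$ contains a $T$-large word, and any two $T$-large words in the same coset are $\sim_T$-equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
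For some $n$ we have $b+o\le_Tno\le_To\le_Ta$, which proves (a). By (a), the $\sim_T$-classes of large words form a group. Every element of $\Z[X]$ is a difference $a-b$ of large words, and the word $c$ of (a) lies in its coset. If $a$ and $b$ are large and $a-b=\sum\partial_pt_i-\sum\partial_pt'_j$ with $t_i,t'_j\in T$, then $a+c\sim_Tb+c$ for $c=o+\sum t_i+\sum t'_j$. Now cancel $c$.
\end{proof}

The following lemma is where infinite type is used.

\begin{lemma} \label{insert-lem}
Let $p$ be a strongly connected presentation on an infinite set $X$, and let $a_0,a_1,\dots$ be words. There are distinct $s_0,s_1,\ldots\in X$ and words $c_k$ such that replacing each $p(s_k)$ by $p(s_k)+a_k+c_k$ is a substitution.
\end{lemma}

\begin{proof}
Fix $o\in X$. By Lemma~\ref{large-lem}(a) there are words $c_k$ and finite sets $X_k\subseteq X$ with $o\sim_{X_k}o+a_k+c_k$. Inductively choose $s_k$ outside $\{o\}\cup X_0\cup\dots\cup X_k$ and off the paths $\pi_0,\dots,\pi_{k-1}$, and let $\pi_k$ be a shortest path from $s_k$ to $o$. The set $T_k=X\setminus\{s_j:j\ge k\}$ contains $X_k$ and every vertex of $\pi_k$ after the first. Expanding along $\pi_k$ gives $p(s_k)\sim_{T_k}o+b$ for some word $b$. Hence
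\[
p(s_k)\sim_{T_k}o+b+a_k+c_k\sim_{T_k}p(s_k)+a_k+c_k. \qedhere
\]
\end{proof}

\begin{proposition} \label{swindle-prop}
Let $p$ and $p'$ be presentations on $V=T\sqcup Y\sqcup D$, with $Y$ and $D$ infinite. Suppose that $p=p'$ on $T$, that $T$ is absorbing, and that $p(x)$ and $p'(x)$ are $T$-large for all $x\notin T$. If $\partial_{p'}=\partial_pg$ for an automorphism $g$ of $\Z[V]$ fixing $T\cup Y$ pointwise, then $p\rightsquigarrow p'$.
\end{proposition}

\begin{proof}
Given a homomorphism $\phi:\Z[Y\sqcup D]\to\Z[V]/\partial_p\Z[T]$, define a presentation $p_\phi$ that agrees with $p$ on $T$ by letting $p_\phi(x)$ be a $T$-large word in the coset $x-\phi(x)$ for $x\notin T$. By Lemma~\ref{large-lem}(b), any two choices differ by a substitution.

Call an automorphism $h$ of $\Z[Y\sqcup D]$ \emph{elementary} if it fixes some subset $S\subseteq Y\sqcup D$ pointwise and $hx-x\in\Z[S]$ for all other basis elements $x$. In that case $p_\phi\rightsquigarrow p_{\phi h}$. To see this, choose the two presentations equal on $T\cup S$, which is an absorbing set. At any other vertex their words are large and differ by an element of $\partial_{p_\phi}\Z[T\cup S]$. They are therefore $\sim_{T\cup S}$-equivalent by Lemma~\ref{large-lem}(b).

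Let $\phi$ be induced by $\partial_p$, and let $\bar g$ be the automorphism of $\Z[V]/\Z[T]=\Z[Y\sqcup D]$ induced by $g$. We may take $p_\phi=p$ and $p_{\phi\bar g}=p'$, so it suffices to write $\bar g$ as a product of elementary automorphisms. Since $\bar g$ fixes $Y$, it equals $u\oplus1_{\Z[Y]}$ up to an elementary factor, for some automorphism $u$ of $\Z[D]$. Identify $Y$ with countably many copies of $D$. Then
\[
\diag(u,1,1,\dots)=\diag(u,u^{-1},u,u^{-1},\dots)\,\diag(1,u,u^{-1},u,\dots).
\]
Each factor is a product of six elementary automorphisms, by applying Whitehead's identity
\[
\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}=w(u)w(-1),\qquad
w(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-u^{-1}&1\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix},
\]
to all the $2\times2$ blocks simultaneously.
\end{proof}

\section{Classification of simple Leavitt path algebras of infinite graphs} \label{class-sec}

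\begin{proposition} \label{common-prop}
Let $p$ and $p'$ be strongly connected presentations on disjoint infinite sets $X$ and $X'$. Suppose $\ker\partial_p\cong\ker\partial_{p'}$, and let $\alpha:\coker\partial_p\to\coker\partial_{p'}$ be an isomorphism. Then there is a strongly connected presentation $q$ with $p\rightsquigarrow q$ and $p'\rightsquigarrow q$ such that the composite $\coker\partial_p\cong\coker\partial_q\cong\coker\partial_{p'}$ is $\alpha$.
\end{proposition}

\begin{proof}
Use $\alpha$ to identify both cokernels with one group $G$. Take new sets $T=\{t_k\}$, $Y=\{y_k\}$, and $Z=\{z_k\}$ indexed by $\N$. Put $W=X\sqcup X'\sqcup T\sqcup Y$ and $V=W\sqcup Z$, and enumerate $X\sqcup X'\sqcup Y$ as $w_0,w_1,\dots$. Define $\kappa:\Z[V]\to G$ to be the class map on $X\sqcup X'$ and zero on $T\sqcup Y$, with $\kappa(z_k)=-\kappa(w_k)$.

We claim that $p\rightsquigarrow q$ for a presentation $q$ on $V$ such that
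\begin{equation} \label{tail-eq}
q(t_k)=t_{k+1}+t_0+w_k+z_k,\qquad q(y_k)=t_0,
\end{equation}
every word $q(x)$ contains a letter of $T$, and $\partial_q\Z[V]=\ker\kappa$.

\emph{Step 1.} Enumerate $W\setminus X$ as $u_0,u_1,\dots$. Choose nonzero words $a_k\in\N[X]$ of class $\kappa(u_k)$, using one and the same word $\eta$ whenever $u_k\in T\cup Y$. Apply Lemma~\ref{insert-lem} to these words, and then extend to $W$ by $u_k\mapsto a_k$.

\emph{Step 2.} Using the relations at the $u_k$, replace the summand $a_k$ of the word at $s_k$ by the letter $u_k$. Then, using the relation at $t_0$, replace the word $\eta$ at each $y_k$ by $t_0$. The original edges of $p$ are still present, and each $u_k$ receives an edge from $X$. So $X$ is now an absorbing subset of $W$, and $\eta$ is $X$-large.

\emph{Step 3.} By Lemma~\ref{large-lem}(a), $\eta\sim_Xt_{k+1}+t_0+w_k+b_k$ for some nonzero $b_k\in\N[W]$. Substitute these words at all the $t_k$. Extend to $V$ by $z_k\mapsto b_k$, and use the new relations to replace $b_k$ by $z_k$ in the word at $t_k$. Now \eqref{tail-eq} holds.

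\emph{Step 4.} Every vertex $x$ has a path to $T$. Let $d(x)$ be the length of a shortest one. If $d(x)\ge2$, expand the word at $x$ along such a path until it contains a letter of $T$. This is a substitution with $T_n=\{x:d(x)\le n+1\}$, and it preserves \eqref{tail-eq}. Call the result $q$.

By Proposition~\ref{moves-prop}, $\coker\partial_q=G$. The class of a vertex $x$ is $\kappa(x)$, by Step~1 for $x\in W$ and by \eqref{tail-eq} for $x\in Z$. This proves the claim. By symmetry, $p'\rightsquigarrow q'$ for a presentation $q'$ on $V$ with the same three properties.

Both $q$ and $q'$ are strongly connected. By \eqref{tail-eq} we have $t_0\le_Tt_k\le_Tt_0$, $w_k+z_k\le_Tt_k$, and $2t_0\le_Tt_0+t_1\le_Tt_0$. So $T$ is absorbing with base $t_0$, and all the words $q(x)$ and $q'(x)$ are $T$-large.

Let $C=T\sqcup Y$ and $D=V\setminus C$. The maps $\partial_q$ and $\partial_{q'}$ agree on $C$. Replacing $y_k$ by $\partial_qy_k$ and $z_k$ by $\partial_qt_k$ turns $V$ into another basis of $\Z[V]$. Hence $\partial_q$ maps $\Z[C]$ injectively onto a direct summand, and $H=\ker\kappa/\partial_q\Z[C]$ is free. The maps $\Z[D]\to H$ induced by $\partial_q$ and $\partial_{q'}$ are thus split surjections, with kernels isomorphic to $\ker\partial_q$ and $\ker\partial_{q'}$. These kernels are isomorphic, so there is an automorphism $u$ of $\Z[D]$ with $\partial_qx=\partial_{q'}(ux+c_x)$ for all $x\in D$, where $c_x\in\Z[C]$. Define $g$ to fix $C$ and send $x\in D$ to $ux+c_x$. Then $g$ is an automorphism and $\partial_q=\partial_{q'}g$. Proposition~\ref{swindle-prop} gives $q'\rightsquigarrow q$.
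\end{proof}

\begin{corollary} \label{matrix-cor}
In the situation of Proposition~\ref{common-prop}:
\begin{itemize}
\item[(a)] $M_p(a)\cong M_{p'}(a')$ as $*$-rings for all nonzero words with $\alpha[a]=[a']$;
\item[(b)] $M_p(\mathbf a)\cong M_{p'}(\mathbf a')$ as $*$-rings for all infinite sequences $\mathbf a$ and $\mathbf a'$ of nonzero words.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition~\ref{moves-prop} we may replace both $M_p$ and $M_{p'}$ by $M_q$. In (a), Lemma~\ref{large-lem}(b) gives $a\sim_Va'$. For (b), fix $o\in V$ and put $b_1=a_1$. By Lemma~\ref{large-lem}(a) we can successively choose nonzero words with $b_n+c_n\sim_Vo$ and $a_{n+1}\sim_Vc_n+b_{n+1}$. Regrouping gives
\[
M_q(\mathbf a)\cong M_q(b_1,c_1,b_2,c_2,\dots)\cong M_q(o,o,\dots),
\]
and the same holds for $\mathbf a'$.
\end{proof}

\begin{theorem} \label{morita-thm}
Let $E$ and $F$ be simple graphs of infinite type, and let $K$ be any field. The following are equivalent:
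\begin{itemize}
\item[(1)] $L_K(E)$ and $L_K(F)$ are Morita equivalent.
\item[(2)] $K_0(E)\cong K_0(F)$ and $K_1(E)\cong K_1(F)$.
\item[(3)] $M_\infty(L_\Z(E))\cong M_\infty(L_\Z(F))$ as $*$-rings.
\item[(4)] $C^*(E)$ and $C^*(F)$ are stably isomorphic.
\end{itemize}
If $\Hom(K^\times,\Z)=0$, that is, if $K$ has no free quotients in the sense of \cite{RT}, these are also equivalent to:
\begin{itemize}
\item[(5)] $K_i^{\mathrm{alg}}(L_K(E))\cong K_i^{\mathrm{alg}}(L_K(F))$ for $i=0,1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{reduce-lem}, $M_\infty(L_\Z(E))\cong M_p(\mathbf a)$ for an infinite sequence $\mathbf a$, and similarly for $F$. So Corollary~\ref{matrix-cor}(b) gives $(2)\Rightarrow(3)$. Tensoring with $K$ gives $(3)\Rightarrow(1)$. Tensoring with $\mathbb C$ and taking enveloping $C^*$-algebras gives $(3)\Rightarrow(4)$. The implications $(4)\Rightarrow(2)$ and $(1)\Rightarrow(5)$ are clear.

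For fields with no free quotients, $(5)\Rightarrow(2)$ holds for arbitrary graphs by \cite[Theorem~6.13]{RT}. Finally, if (1) holds over any field $K$, then by Lemma~\ref{linear-lem} it holds over the algebraic closure of $K$. That field has no free quotients, so (2) follows.
\end{proof}

\begin{theorem} \label{iso-thm}
Let $E$ and $F$ be simple graphs of infinite type, and let $K$ be any field. The following are equivalent:
\begin{itemize}
\item[(1)] $L_K(E)\cong L_K(F)$ as rings.
\item[(2)] The sets $E^0$ and $F^0$ are both finite or both infinite, $K_1(E)\cong K_1(F)$, and there is an isomorphism $K_0(E)\to K_0(F)$, which in the finite case preserves the class of the unit.
\item[(3)] $L_\Z(E)\cong L_\Z(F)$ as $*$-rings.
\item[(4)] The graph groupoids of $E$ and $F$ are isomorphic.
\item[(5)] $C^*(E)\cong C^*(F)$.
\end{itemize}
\end{theorem}

\begin{proof}
The algebras are unital exactly when the vertex set is finite. So (5) implies (2), and by Theorem~\ref{morita-thm} so does (1). For $(2)\Rightarrow(3)$, use Lemma~\ref{reduce-lem}. Then apply Corollary~\ref{matrix-cor}(a) to $a=\sum_va_v$ if $E^0$ is finite, and Corollary~\ref{matrix-cor}(b) otherwise. As before, (3) implies (1) and (5). The equivalence $(3)\Leftrightarrow(4)$ holds for all countable graphs by Carlsen's theorem \cite{Car}.
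\end{proof}

\begin{remark}
If $E^0$ is finite, then $|E^0_{\mathrm{sing}}|=\rank K_0(E)-\rank K_1(E)$. Thus Theorem~\ref{morita-thm} contains the classification in \cite[Theorem~7.4]{RT}, and Theorem~\ref{iso-thm} proves the conjecture in \cite[Remark~10.5]{RT}.
\end{remark}

\section{The sign of the determinant} \label{sign-sec}

For a finite-dimensional algebra $B$, the Cartan matrix $C_B$ records the composition multiplicities of the indecomposable projective modules. If $B$ has finite global dimension, then $\det C_B=\pm1$. The \emph{Cartan determinant conjecture} over $K$ says that the value is always $1$.

\begin{theorem} \label{sign-thm}
Let $E$ and $F$ be finite, strongly connected, simple graphs with at least one edge. If $L_K(E)$ and $L_K(F)$ are Morita equivalent, then there is a finite-dimensional $K$-algebra $B$ of finite global dimension with
\[
\det(I-A_E)=\det C_B\cdot\det(I-A_F).
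\]
\end{theorem}

Write $L=L_K(E)$, let $P\subseteq L$ be the path algebra of $E$, and let $\m$ be the ideal of $P$ generated by the edges. Let $L'$, $P'$, and $\n$ be the corresponding objects for $F$. Path algebras are hereditary, and their finitely generated projective modules are direct sums of modules generated by vertices. The algebra $L$ is the increasing union of the projective left $P$-modules
\begin{equation} \label{filtration-eq}
\{a\in L:a\m^n\subseteq P\}=\bigoplus_{|\beta|=n}P\beta^*,
\end{equation}
so it is a flat left $P$-module.

We first show that a Morita equivalence makes the two path algebras comparable. We use the following consequence of the module theory of Ara and Brustenga \cite{AB}, and include a direct proof.

\begin{lemma} \label{simple-module-lem}
A finitely presented simple left $L$-module is finitely generated over $P$. A finitely presented simple right $L$-module is a union of finite-dimensional $P$-submodules.
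\end{lemma}

\begin{proof}
Let $Q\subseteq L$ be spanned by the ghost paths $\beta^*$. Write the left module as $W=L/\fa$ with $\fa=\sum_{i=1}^rLa_i$. Since $a=\sum_{|\alpha|=n}\alpha(\alpha^*a)$, we may assume that $a_i\in v_iQ$ for vertices $v_i$. Order the ghost paths by length and then lexicographically. After reducing the $a_i$ against each other, no leading monomial is a left multiple of another. The leading monomials of $\fa_0=\sum Qa_i$ are then exactly the left multiples of those of the $a_i$.

If $Q/\fa_0$ were infinite-dimensional, some $\beta^*$ longer than all the $a_i$ would not be a leading monomial, and so $Q\beta^*\cap\fa_0=0$. For $x\in L\beta^*\cap\fa$ and all long paths $\alpha$ we have $\alpha^*x\in Q\beta^*\cap\fa_0$, whence $x=0$. Then $L\beta^*$ would embed in $W$. This is impossible, because a purely infinite simple ring has no minimal left ideals.

So the image $U$ of $Q$ in $W$ is finite-dimensional, and $W=PU$. For a path $\alpha$, the space $Q\alpha U$ lies in $U+\sum\alpha'U$, where $\alpha'$ runs over the final segments of $\alpha$. Hence $W$ is a union of finite-dimensional $Q$-submodules. Applying the involution gives the second claim.
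\end{proof}

\begin{proposition} \label{overring-prop}
Under the hypotheses of Theorem~\ref{sign-thm}, there are an algebra $\Gamma$ with $P\subseteq\Gamma\subseteq L$ and an ideal $J$ of $\Gamma$ such that:
\begin{itemize}
\item[(a)] $\Gamma$ is Morita equivalent to the path algebra of a finite graph $F_1$ with $\det(I-A_{F_1})=\det(I-A_F)$, and $J$ corresponds to the ideal generated by the edges;
\item[(b)] $\Gamma$ is a finitely generated left $P$-module;
\item[(c)] $\Gamma\m^k\subseteq P$, $\m^k\subseteq J$, and $J^k\subseteq\m\Gamma$ for some $k\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{linear-lem}, $L=\End_{L'}(M)$ as a $K$-algebra, for a finitely generated projective right $L'$-module $M$. By \cite{AMP} and Lemma~\ref{large-lem}(a), we may take $M=\bigoplus_iw_iL'$, with every vertex of $F$ occurring among the $w_i$. Put $N_0=\bigoplus_iw_iP'\subseteq M$. We look for a submodule of finite codimension in $N_0$ that is stable under $P$.

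Fix a cycle $c$ in $F$ without repeated vertices. Let $W'$ be the $L'$-module with basis the infinite paths that end in $ccc\cdots$. It is simple \cite{Chen} and finitely presented \cite{AMT}. Hence $W=\bigoplus_iw_iW'=M\otimes_{L'}W'$ is a finitely presented simple left $L$-module. The coordinate functionals of $W'$ span the right $L'$-module obtained from $W'$ by the involution. So the coordinate functionals of $W$ span a finitely presented simple right $L$-module $W^\vee$.

Since $F$ is not a single cycle, each vertex $u$ is the source of a basis element $\xi_u\in W'$ that is not a periodic path. The map $j_u:Mu\to W$, $x\mapsto x\xi_u$, is $L$-linear. It sends the path basis of $N_0u$ injectively into the basis of $W$.

Choose $n$ with $gN_0\n^n\subseteq N_0$ for all $g\in E^0\cup E^1$. Let $\Phi\subseteq W^\vee$ be the right $P$-module generated by the coordinate functionals of the vectors $j_u(\alpha)$, where $u\in F^0$ and $\alpha$ is a basis path of $N_0u$ of length less than $n$. By Lemma~\ref{simple-module-lem}, $\Phi$ is finite-dimensional. So it annihilates all $j_u(N_0\n^{l}u)$ for some $l\ge n$. For $x\in N_0\n^lu$ and a product $a$ of vertices and edges of $E$, we claim that $ax\in N_0\n^nu$. By induction on the number of factors and the choice of $n$, we have $ax\in N_0u$. Its coefficients at paths of length less than $n$ vanish, because $\Phi$ annihilates $aj_u(x)$. This proves the claim. Thus
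\[
N:=PN_0\n^l\quad\text{is a $P$-$P'$-bimodule with}\quad N_0\n^l\subseteq N\subseteq N_0.
\]

Next we show that $N$ is finitely generated over $P$. The coordinate projection of $W'$ onto $P'\xi_u$ commutes with every vertex, edge, and ghost edge of $F$ modulo finite-rank maps. Since $N$ has finite codimension in $N_0$, there is therefore a projection $\pi$ of $W$ onto $j_u(Nu)$ that commutes with each element of $L$ modulo finite-rank maps. By Lemma~\ref{simple-module-lem}, $W=PU$ for a finite-dimensional space $U$. The identity $\pi(gy)=g\pi(y)+(\pi g-g\pi)y$ shows that $j_u(Nu)\cong Nu$ is generated over $P$ by $\pi(U)$ and the images of the finite-rank maps $\pi g-g\pi$, $g\in E^0\cup E^1$.

As a right $P'$-module, $N$ is finitely generated and projective, say $N\cong\bigoplus_ju_jP'$. Flatness gives $N\otimes_{P'}L'\cong NL'=M$. Hence $\Gamma:=\End_{P'}(N)$ is a subalgebra of $L$ containing $P$. Put $J=\Hom_{P'}(N,N\n)$. As a left $P$-module $\Gamma\cong\bigoplus_jNu_j$, which proves (b).

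Let $\epsilon$ be the sum of the distinct vertices among the $u_j$. Then $N_0\n^l\subseteq N=N\epsilon P'\subseteq N_0\epsilon P'$, so $\n^l\subseteq P'\epsilon P'$. The other vertices of $F$ therefore span an acyclic subgraph, and $\epsilon P'\epsilon$ is the path algebra of the finite graph $F_1$ of first-return paths to the set $\{u_j\}$. The matrix $I-A_{F_1}$ is the Schur complement of a unipotent block of $I-A_F$. This proves (a).

The inclusion $\Gamma\m^k\subseteq P$ for large $k$ follows from (b) and \eqref{filtration-eq}. Since $JN\supseteq N\n\epsilon P'\supseteq N\n^{l+1}$, we have $JM=M$, and hence $JL=L$. Writing $1=\sum b_ia_i$ with $b_i\in J$ and $a_i\in L$ gives $\m^k\subseteq\sum b_iP\subseteq J$ for large $k$. Finally, $\m NL'=\m M=M$, so $N_0\n^k\subseteq\m N$ for large $k$. Hence $J^k\subseteq\Hom_{P'}(N,\m N)=\m\Gamma$.
\end{proof}

We now compare $P$ and $\Gamma$ inside a matrix algebra modeled on Auslander's construction of algebras of finite global dimension \cite{Aus}. From here on, modules are left modules unless stated otherwise. The next lemma is standard; compare \cite{APT}.

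\begin{lemma} \label{idempotent-lem}
Let $e$ be an idempotent of an algebra $Y$, and put $R=eYe$ and $\overline Y=Y/YeY$. Suppose that $Ye$ and $eY$ are finitely generated projective right and left $R$-modules, and that $Ye\otimes_ReY\to Y$ is injective. Then:
\begin{itemize}
\item[(a)] $YeY$ is finitely generated and projective on both sides, and $\Ext^*_{\overline Y}=\Ext^*_Y$ on $\overline Y$-modules;
\item[(b)] $\Ext^*_Y(Ye\otimes_RS,X)\cong\Ext^*_R(S,eX)$;
\item[(c)] if $R$ has finite global dimension, then $Y$ has finite global dimension if and only if $\overline Y$ does.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows from $YeY\cong Ye\otimes_ReY$. If $eX=0$, then $YeY\otimes_YX=0$, so $\Tor^Y_n(\overline Y,X)=0$ for $n>0$. This gives the rest of (a). Part (b) follows by adjunction, since $Ye$ is flat over $R$. For (c), one direction follows from (a). For the other, note that $\overline Y$ has projective dimension at most $1$ over $Y$, and that the kernel and cokernel of $Ye\otimes_ReX\to X$ are $\overline Y$-modules.
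\end{proof}

\begin{proof}[Proof of Theorem~\ref{sign-thm}]
Take $\Gamma$, $J$, and $k$ from Proposition~\ref{overring-prop}, and put $\m^r=P$ for $r\le0$. Let $Y\subseteq M_{k+1}(\Gamma)$ be the subalgebra with entries
\[
Y_{ij}=\m^{j-i}+\Gamma\m^j\qquad(0\le i,j\le k),
\]
and let $e_0,\dots,e_k$ be its diagonal idempotents. Then $e_0Ye_0=\Gamma$ and $e_kYe_k=P$.

\emph{Step 1: $Y$ has finite global dimension.} Lemma~\ref{idempotent-lem} applies to $e_0$, since $Y_{i0}=\Gamma$ and the $Y_{0j}=\Gamma\m^j$ are finitely generated left ideals of the hereditary ring $\Gamma$. For $1\le r\le k+1$, let $Y_r$ be the quotient of $Y$ by the ideal generated by $e_0,\dots,e_{r-1}$. Since $Y_{is}=Y_{ss}$ for $i\ge s$, the entries of $Y_r$ are $Y_{ij}/Y_{r-1,j}$ for $i,j\ge r$. These are finite-dimensional. For $r\le k$, every entry of column $r$ equals
\[
e_rY_re_r=(P+\Gamma\m^r)/(\m+\Gamma\m^r),
\]
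which is a quotient of $P/\m$ and so a product of copies of $K$. On the $(i,j)$ entry, the multiplication map $Y_re_r\otimes_{e_rY_re_r}e_rY_r\to Y_r$ is the inclusion $Y_{rj}/Y_{r-1,j}\subseteq Y_{ij}/Y_{r-1,j}$. So Lemma~\ref{idempotent-lem} applies to $e_r\in Y_r$. As $Y_{k+1}=0$, descending induction shows that all the $Y_r$, and then $Y$, have finite global dimension.

\emph{Step 2: the algebra $B$.} The $Y_{ik}$ are right ideals of finite codimension in $P$. The $Y_{kj}=P+\Gamma\m^j$ are finitely generated left $P$-modules contained in one of the modules \eqref{filtration-eq}. All of these are finitely generated and projective. Flatness of $Y_{kj}$ shows that $Y_{ik}\otimes_PY_{kj}\to Y_{kj}$ is injective. By Lemma~\ref{idempotent-lem}, $B:=Y/Ye_kY$ has finite global dimension. It is finite-dimensional, because $Y_{ij}$ is a finitely generated left $P$-module and $\m^kY_{ij}\subseteq Y_{ik}Y_{kj}$.

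\emph{Step 3: nilpotent modules.} Embed $P$ diagonally in $Y$. Let $\mathcal N$ be the category of finite-dimensional $Y$-modules on which $\m$ acts nilpotently. Since $1\in Y_{i+1,i}$ and $\m\subseteq Y_{i,i+1}$, the ideal $\m$ is nilpotent on $e_iX$ if and only if it is nilpotent on $e_{i+1}X$. By Proposition~\ref{overring-prop}(c), $\m^{kr}\subseteq J^r$ and $J^{kr}\subseteq\m^r\Gamma$ for all $r$. So for finite-dimensional $X$,
\[
X\in\mathcal N\iff\m\text{ is nilpotent on }e_kX\iff J\text{ is nilpotent on }e_0X.
\]
For $e=e_k$ or $e=e_0$, it follows that $X\mapsto eX$ matches the simple objects of $\mathcal N$ not killed by $e$ with the simple modules $S$ of $P/\m$ or of $\Gamma/J$, respectively. Each such $X$ is the quotient of $Ye\otimes_{eYe}S$ by a module killed by $e$. Taking $e=e_k$, we see that all objects of $\mathcal N$ have finite resolutions by finitely generated projective modules. Taking $e=e_0$ and using Step~1, we see that all simple objects have endomorphism ring $K$.

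\emph{Step 4: the Euler form.} The form $\chi(X,X')=\sum_n(-1)^n\dim\Ext^n_Y(X,X')$ is thus defined on the free abelian group $K_0(\mathcal N)$, which has finite rank. Its determinant does not depend on the choice of a $\Z$-basis. For $e=e_k$ or $e=e_0$, a basis is given by the modules $Ye\otimes_{eYe}S$ together with the simple $Y/YeY$-modules. By Lemma~\ref{idempotent-lem}(a),(b), the matrix of $\chi$ in this basis is block triangular, and its diagonal blocks are the Euler forms of $eYe$ and of $Y/YeY$.

Up to transposition, the Euler form on the vertex simples of a path algebra is $I-A$, and that of $B$ is $C_B^{-1}$. The Euler form of $Y_1$ has determinant $1$, by the same triangularity argument applied to $e_1,\dots,e_k$ in turn. Therefore
\[
\det(I-A_E)\,(\det C_B)^{-1}=\det\chi=\det(I-A_{F_1})=\det(I-A_F). \qedhere
\]
\end{proof}

For $E$ of finite type, let $\det(E)$ be the determinant of $I-A$, where $A$ is the vertex matrix of the core.

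\begin{corollary} \label{all-cor}
Assume the Cartan determinant conjecture over $K$, and let $E$ and $F$ be simple graphs containing cycles. Then $L_K(E)$ and $L_K(F)$ are Morita equivalent if and only if $K_0(E)\cong K_0(F)$ and one of the following holds:
\begin{itemize}
\item[(1)] both graphs are of finite type and $\det(E)=\det(F)$;
\item[(2)] both graphs are of infinite type and $K_1(E)\cong K_1(F)$.
\end{itemize}
The conjecture is used only for the necessity of $\det(E)=\det(F)$.
\end{corollary}

\begin{proof}
The type is an invariant by Proposition~\ref{type-prop}, and infinite type is covered by Theorem~\ref{morita-thm}. In finite type we may replace the graphs by their cores. Sufficiency is then \cite[Theorem~1.25]{ALPS}, and necessity is Theorem~\ref{sign-thm}.
\end{proof}

\section{Some examples} \label{ex-sec}

\begin{example}
Let $E_\infty$ have one vertex and loops $e_1,e_2,\dots$. The projection $q=1-e_1e_1^*-e_2e_2^*$ has class $-1$ in $K_0(E_\infty)=\Z$, and it is equivalent to a vertex of the desingularization. Corollary~\ref{matrix-cor}(a) with $\alpha=-1$ gives a $*$-isomorphism $L_\Z(E_\infty)\cong qL_\Z(E_\infty)q$. Compare \cite{ER}.
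\end{example}

\begin{example}
The type cannot be omitted from the invariant. Let $X=\{x_n:n\in\Z\}$. For $i=0,1$ let $N_ix_n=x_{n-1}+x_{n+1}$ if $n\equiv i\pmod2$, and $N_ix_n=0$ otherwise. The presentation $p(x)=x+(1+N_0)(1+N_1)x$ is strongly connected. Since $N_i^2=0$, the map $\partial_p$ is invertible. Hence all algebraic $K$-groups of $K\otimes L(p)$ vanish by \cite[Proposition~5.1]{RT}, as do those of the Leavitt algebra $L_K(2)$. By Proposition~\ref{type-prop}, the two algebras are not Morita equivalent.
\end{example}

\begin{example}
The graph with one vertex and two loops has determinant $-1$, and its Cuntz splice has determinant $1$. By Theorem~\ref{sign-thm}, if $L_K(2)$ and $L_K(2)^-$ are Morita equivalent, then the Cartan determinant conjecture fails over $K$.
\end{example}

A positive answer to the following special case of that conjecture would make Corollary~\ref{all-cor} unconditional.

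\smallskip

\noindent\textbf{Question:} Is $\det C_B=1$ for every algebra $B$ constructed in the proof of Theorem~\ref{sign-thm}?

\end{document}
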